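# Minimax Accuracy of Kernel Granger Causality under Temporal Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel Granger causality compares the residual variances of two autoregressions. For a bounded kernel and regression functions of norm at most $\Lambda$, methods based on fitted forecasters control these variances to order $\rho=\Lambda/\sqrt n$. We show that the causality index can be estimated more accurately than the forecasters can be learned, using triangular linear systems built from the kernel matrix. If the $\beta$-mixing coefficients are bounded by $(\tau/\ell)^\kappa$ with $\kappa\ge1$, the minimax error is
$$(\Lambda/n)^{2/3}+\rho\,\min\{1,\tau\rho\}^{\kappa/(\kappa+2)}$$
up to logarithms, and up to constants under finite-range dependence. The upper bound needs neither stationarity nor eigenvalue decay. The lower bound holds for the Gaussian kernel and, up to a logarithm, for stationary series.

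## I. Introduction

Granger causality (GC) [1] measures how much the past of $X$ reduces the error in forecasting $Y$. Kernel versions were proposed in [2,3]. Bueso, Piles and Camps-Valls [4] added a cross-kernel and gave a statistical guarantee based on Rademacher complexity. Their Theorem 3 controls the risk of each autoregression to order $\Lambda^2/\sqrt n$, with a constant that depends on the kernel. It uses a sampling model that does not account for serial dependence.

Other work addresses dependence. Song and Taamouti [5] study a smoothing estimator of the nonlinear index. Tian, Waterbury and Düker [6] obtain the asymptotic null law and consistency of a kernel test. Shi and Shah [7] give a test that is valid when the product of two mean squared prediction errors is $o(1/n)$. Sharp excess-risk bounds for mixing data appear in [8]. An index computed from forecast errors, however, inherits the excess risk of the forecasters. For a general bounded kernel that risk is of order $\rho=\Lambda/\sqrt n$, even with independent data [9].

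With independent data, a residual variance can be estimated faster than the regression function [10–12]. The closest precursor of our estimator is that of Kong and Valiant [10], who use powers of a triangular Gram matrix. Independence is important there. In an autoregression the current innovation enters later regressors, and such feedback biases even least squares when the regressors are numerous [13].

We here determine how much of the gain survives feedback. For fixed $\tau$, the benchmark $\rho$ is replaced by $\rho^{4/3}$ when $\kappa=1$, and by $\rho^2$ under finite-range dependence, apart from the term $(\Lambda/n)^{2/3}$. All intermediate exponents occur and are optimal. To our knowledge, neither the upper nor the lower bound was known for dependent data.

## II. Nonlinear Granger causality with kernels

Let $(X_t,Y_t)_{t\in\mathbb Z}$ be a time series with $Y_t$ real. The restricted model (r) and the full model (f) use the regressors
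$$Z^{\rm r}_t=(Y_{t-1},\dots,Y_{t-P}),\qquad Z^{\rm f}_t=(Z_t^{\rm r},X_{t-1},\dots,X_{t-Q}).$$
Their filtrations $\mathcal F_t$ are generated by the history of $Y$ and of $(X,Y)$, respectively. We observe $U_t=(Z_t^{\rm f},Y_t)$ for $1\le t\le n$. In each model set
$$m_t=\mathbb E[Y_t\mid\mathcal F_{t-1}],\qquad \varepsilon_t=Y_t-m_t,\qquad V_n=\frac1n\sum_{t=1}^n\varepsilon_t^2 .$$
The innovations may be heteroscedastic. After scaling, we assume
$$\mathbb E[e^{s\varepsilon_t}\mid\mathcal F_{t-1}]\le e^{s^2/2}\qquad(s\in\mathbb R).\tag{1}$$
Our target is the GC index of the true innovations,
$$\delta_n=\log\frac{V_n^{\rm r}\vee\frac14}{V_n^{\rm f}\vee\frac14}.$$
The floor only keeps the logarithm Lipschitz, and any smaller positive constant would do. The index is exactly zero under non-causality in mean. For a stationary series with innovation variances above the floor, it differs from the population index only by the sampling error of two averages.

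Let $\beta(\ell)$ be the supremum over $t$ of the total variation (TV) distance between the joint law of $(U_s)_{s\le t}$ and $(U_s)_{s>t+\ell}$ and the product of their laws.

### A. Kernel functions and estimators

**Kernels.** Each model has a measurable kernel with $k(z,z)\le1$ and a separable reproducing kernel Hilbert space $\mathcal H$. Write $\phi_t=k(Z_t,\cdot)$. After normalization this covers the stacked, summation and cross-kernels of [4]. The joint feature map of the cross-kernel is a function of $x$ plus a function of $y$. It therefore spans only additive predictors, and interactions require a kernel such as the stacked one.

**Triangular estimator.** Fix $1\le b\le n$ and cut $\{1,\dots,n\}$ into consecutive blocks of length $b$, the last possibly shorter. The odd blocks form one *chain* and the even blocks another. Within a chain, let $\mathbf y$ be the response vector. Let $\mathbf L_{ts}=k(Z_t,Z_s)$ if $s$ lies in an earlier block than $t$, and $\mathbf L_{ts}=0$ otherwise. Define
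$$\mathbf M=(\mathbf I+\mathbf L/b)^{-1},\qquad \widehat V_b=\frac1n\sum_{\text{chains}}\mathbf y^\top\mathbf M\mathbf y .$$
This costs $O(n^2)$ operations. The vector $\mathbf M\mathbf y$ holds the forecast errors of mini-batch kernel gradient descent. Each error is multiplied by its response instead of being squared. We obtain $\widehat\delta$ by substituting $\widehat V_b$ for $V_n$ in both models.

### B. Statistical characterization beyond Rademacher complexity

Put $\psi(x)=x\log(e/x)$, which is increasing on $[0,1]$, and
$$\Gamma(b)=\sum_{i\ge0:\ 2^ib<n}\sqrt{2^i\,\psi\big(\beta(2^ib)\big)} .$$

**Theorem 1.** *Finite-sample bound.* Assume (1) in one of the two models. Let $\Lambda\ge1$, let $h\in\mathcal H$ satisfy $\|h\|\le\Lambda$, and let $D^2=n^{-1}\sum_t\mathbb E(m_t-h(Z_t))^2$. Then
$$\mathbb E|\widehat V_b-V_n|\le16\left(\frac{b\Lambda^2}{n}+\frac{\Lambda\Gamma(b)}{\sqrt n}+D^2\right)+\frac7{\sqrt{bn}}+\frac{5D}{\sqrt b}.$$

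The quantity $D$ accounts for misspecification, including truncation of the lags.

*Proof.* Fix a chain with blocks $I_1,\dots,I_J$, so that $J\le n/b$. Write $\mathbf m=\mathbf h+\mathbf d$, where $\mathbf h=(h(Z_t))_t$. Set
$$\mathcal E=nD^2+b\Lambda^2\ge1,\qquad g_j=\sum_{t\in I_j}\varepsilon_t\phi_t,\qquad \boldsymbol\pi=(\mathbf I-\mathbf M)\boldsymbol\varepsilon .$$
Expanding the quadratic form gives
$$\mathbf y^\top\mathbf M\mathbf y-\|\boldsymbol\varepsilon\|^2=\mathbf m^\top\mathbf M\mathbf m+\boldsymbol\varepsilon^\top(\mathbf M\mathbf m+\mathbf d-\boldsymbol\pi)-\mathbf d^\top\boldsymbol\pi+\boldsymbol\varepsilon^\top\mathbf M^\top\mathbf h.\tag{2}$$

*Step 1: the bias.* Let $\mathbf K$ be the kernel matrix of the chain. Its diagonal blocks have trace at most $b$, so
$$2\mathbf I+(\mathbf L+\mathbf L^\top)/b\succeq\mathbf I+\mathbf K/b.$$
With $\mathbf v=\mathbf M\mathbf m$ and $A=\mathbf m^\top\mathbf v$, this gives $2A\ge\|\mathbf v\|^2+\mathbf v^\top\mathbf K\mathbf v/b$. By Cauchy–Schwarz,
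$$A\le\|\mathbf d\|\|\mathbf v\|+\Lambda\sqrt{\mathbf v^\top\mathbf K\mathbf v}\le\sqrt{\|\mathbf d\|^2+b\Lambda^2}\,\sqrt{2A}.$$
Hence $A\ge0$, $\mathbb EA\le2\mathcal E$ and $\mathbb E\|\mathbf v\|^2\le4\mathcal E$.

*Step 2: the predictable terms.* For $t\in I_j$ we have $\pi_t=\langle\theta_j,\phi_t\rangle$, where $\theta_1=0$ and $\theta_{j+1}=\theta_j+b^{-1}\sum_{I_j}(\varepsilon_t-\pi_t)\phi_t$. We use the energy argument of online least squares [14]. Since $\|\sum_{I_j}\pi_t\phi_t\|^2\le b\sum_{I_j}\pi_t^2$ and $\|x-y\|^2\le3\|x\|^2+\frac32\|y\|^2$,
$$\|\theta_{j+1}\|^2-\|\theta_j\|^2\le\frac2b\sum_{I_j}\varepsilon_t\pi_t-\frac1{2b}\sum_{I_j}\pi_t^2+\frac3{b^2}\|g_j\|^2 .$$
The variables $\pi_t,v_t,d_t,\phi_t$ are $\mathcal F_{t-1}$-measurable, and (1) bounds the conditional variance of $\varepsilon_t$ by one. In particular $\mathbb E\|g_j\|^2\le|I_j|$. Summing over $j$ and taking expectations gives $\mathbb E\|\boldsymbol\pi\|^2\le6n/b$. Martingale orthogonality and Cauchy–Schwarz then yield
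$$\mathbb E|\boldsymbol\varepsilon^\top(\mathbf v+\mathbf d-\boldsymbol\pi)|\le3\mathcal E+\sqrt{6n/b},\qquad \mathbb E|\mathbf d^\top\boldsymbol\pi|\le nD\sqrt{6/b}.$$

*Step 3: the feedback term.* The last term of (2) pairs each innovation with a function of later regressors. Let $C_j=\sum_{I_j}\phi_t\otimes\phi_t$, $h_J=h$ and $h_{j-1}=h_j-C_jh_j/b$. Back substitution gives $(\mathbf M^\top\mathbf h)_t=\langle h_j,\phi_t\rangle$ for $t\in I_j$. The term therefore equals $W=\sum_j\langle g_j,h_j\rangle$.

Because $0\preceq C_j/b\preceq I$,
$$\|h_j\|^2-\|h_{j-1}\|^2\ge\langle h_j,C_jh_j\rangle/b\ge\|h_j-h_{j-1}\|^2 .$$
Consequently
$$\|h_j\|\le\Lambda,\qquad\sum_j\langle h_j,C_jh_j\rangle\le b\Lambda^2,\qquad\sum_j\|h_j-h_{j-1}\|^2\le\Lambda^2.\tag{3}$$

We now apply Gordin's decomposition [15] in reversed time. Let $\mathcal G_j=\sigma(U_t:t\in I_j\cup\dots\cup I_J)$, with $\mathcal G_{J+1}$ trivial. Then $h_j$ is $\mathcal G_{j+1}$-measurable. Define
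$$\tilde g_j=\mathbb E[g_j\mid\mathcal G_j],\qquad R_j=\mathbb E[g_1+\dots+g_j\mid\mathcal G_{j+1}],\qquad\xi_j=\tilde g_j+R_{j-1}-R_j .$$
Here $R_0=R_J=0$, $\xi_j$ is $\mathcal G_j$-measurable, and $\mathbb E[\xi_j\mid\mathcal G_{j+1}]=0$. Summation by parts gives
$$W=\sum_j\langle g_j-\tilde g_j,h_j\rangle+\sum_{j<J}\langle R_j,h_j-h_{j+1}\rangle+\sum_j\langle\xi_j,h_j\rangle.\tag{4}$$
Appendix A shows that $\mathbb E\|R_j\|^2\le16b\,\Gamma(b)^2$. Thus $\sum_j\mathbb E\|R_j\|^2\le16n\Gamma(b)^2$.

For $t\in I_j$, both $\phi_t$ and $\varepsilon_t+d_t=Y_t-h(Z_t)$ are $\mathcal G_j$-measurable. Hence
$$g_j-\tilde g_j=-\sum_{I_j}\big(d_t-\mathbb E[d_t\mid\mathcal G_j]\big)\phi_t.$$
By (3), the first sum in (4) has $L^1$ norm at most $\sqrt{nD^2}\sqrt{b\Lambda^2}\le\mathcal E/2$. The second has $L^1$ norm at most $4\Lambda\sqrt n\,\Gamma(b)$.

The terms of the third sum are orthogonal. Each equals $\langle\tilde g_j+R_{j-1},h_j\rangle$ minus its conditional mean given $\mathcal G_{j+1}$. By Jensen's inequality, the $L^2$ norm of this sum is at most
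$$\Big(\sum_j\mathbb E\langle g_j,h_j\rangle^2\Big)^{1/2}+4\Lambda\sqrt n\,\Gamma(b).$$
By (3), $\sum_j\langle g_j,h_j\rangle^2\le b\Lambda^2\max_j\sum_{I_j}\varepsilon_t^2$. Condition (1) implies $\mathbb E[e^{\varepsilon_t^2/4}\mid\mathcal F_{t-1}]\le\sqrt2$, so the maximum has mean at most $2b+4\log J$. Finally,
$$\sqrt{b\Lambda^2(2b+4\log J)}\le(1+\sqrt2)\,b\Lambda^2+\log J,\qquad \log J\le\sqrt{n/b}.$$
Altogether, $\mathbb E|W|\le3\mathcal E+\sqrt{n/b}+8\Lambda\sqrt n\,\Gamma(b)$.

The $L^1$ norm of (2) is therefore at most
$$8\mathcal E+3.5\sqrt{n/b}+2.5\,nD/\sqrt b+8\Lambda\sqrt n\,\Gamma(b).$$
Add the two chains and divide by $n$. ∎

The usual blocking argument [16] replaces a whole chain by independent blocks and needs $(n/b)\beta(b)$ to be small. For $\beta(\ell)=1/\ell$ this forces $b\gg\sqrt n$, and nothing is gained over $\Lambda^2/\sqrt n$. Step 3 avoids that requirement.

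For an integer $\tau\ge1$ and $\kappa\in[1,\infty]$, let $\mathcal P(\Lambda,\tau,\kappa)$ be the set of laws with the following properties.

- In both models, (1) holds and $m_t=h(Z_t)$ for some $h$ with $\|h\|\le\Lambda$.
- $\beta(\ell)\le(\tau/\ell)^\kappa$ for all $\ell\ge\tau$. For $\kappa=\infty$ this means $\beta(\tau)=0$.

Let $\mathcal R=\inf_{\widehat\delta}\sup_{\mathcal P}\mathbb E|\widehat\delta-\delta_n|$, the infimum being over all estimators.

**Theorem 2.** *Minimax accuracy of the causality index.* There are absolute constants $c,C,n_0>0$ such that the following holds for $n\ge n_0$ and $1\le\Lambda\le\sqrt n$. Put $\rho=\Lambda/\sqrt n$ and
$$r=(\Lambda/n)^{2/3}+\rho\,\min\{1,\tau\rho\}^{\kappa/(\kappa+2)} ,$$
where the last exponent is $1$ for $\kappa=\infty$.

(a) For all kernels as above, $\mathcal R\le Cr\log^{3/2}n$.

(b) For $P=Q=1$, $X_t\in\mathbb R^3$ and the Gaussian kernel $e^{-\|z-z'\|^2/2}$, we have $\mathcal R\ge cr/\log n$. This remains true when $\mathcal P$ is restricted to strictly stationary laws.

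(c) If $\kappa=\infty$ or $\tau\rho\ge1$, the logarithm can be removed from (a). It can also be removed from (b) when stationarity is not imposed.

*Proof.* Let $b_*=\rho^{-1}\min\{1,\tau\rho\}^{\kappa/(\kappa+2)}$. Then $1\le b_*\le1/\rho$ and
$$r=(\Lambda/n)^{2/3}+b_*\rho^2 .$$
The error in the index is at most four times the sum of the two variance errors.

If $\tau\rho\ge1$, use the training error $\widehat V=\min_{\|g\|\le\Lambda}n^{-1}\sum_t(Y_t-g(Z_t))^2$. It satisfies
$$0\le V_n-\widehat V\le\frac{4\Lambda}n\Big\|\sum_t\varepsilon_t\phi_t\Big\|.$$
The right side has mean at most $4\rho\le4r$. This is the classical Rademacher argument.

If $\tau\rho<1$, then $b_*\ge\tau$. Apply Theorem 1 with $D=0$ and
$$b=\big\lceil\max\{b_*,(n/\Lambda^4)^{1/3}\}\big\rceil.$$
We get $b\rho^2\le2r$ and $(bn)^{-1/2}\le(\Lambda/n)^{2/3}$. For $\kappa=\infty$, $\Gamma(b)=0$. Otherwise $(\tau/b_*)^\kappa=(b_*\rho)^2\in[1/n,1]$, and $\kappa\ge1$ gives $\beta(2^ib)\le(b_*\rho)^22^{-i}$. Each term of $\Gamma(b)$ is then at most $b_*\rho\sqrt{\log(en^2)}$. Hence $\rho\,\Gamma(b)\le Cb_*\rho^2\log^{3/2}n$.

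This proves the upper bounds. The lower bounds are proved in Section III. ∎

Theorem 2 locates the root-$n$ threshold. Fix $\tau$ and let $\Lambda=n^s$. An error of $o(n^{-1/2})$ is attainable if
$$s<\frac{\kappa}{4\kappa+4},$$
and it is unattainable, even for stationary series, if the inequality is reversed. Below the threshold, any root-$n$ central limit theorem for $\delta_n$ transfers to $\widehat\delta$. The benchmark $\rho$ is never $o(n^{-1/2})$ for $\Lambda\ge1$.

There is also a finite-sample test. By Markov's inequality, rejecting non-causality when $\widehat\delta$ exceeds its error bound divided by $\alpha$ has level $\alpha$.

## III. Least favourable coupled systems

### A. Feedback that hides a causal link

All our systems have $Y_t\in\{\pm1\}$ and are described through the pairs $(X_{t-1},Y_t)$. There are $\nu$ labels, each with a parameter $w_j\in\{\pm1\}^2\cup\{0\}$. Set $a^2=\Lambda^2/(1000\nu)$. We will always have $\nu\ge\Lambda^2$.

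At an *active* time, $X_{t-1}=(2j,u_t)$ for a label $j$ and a unit vector $u_t\in\mathbb R^2$. Given the past, $Y_t$ then has mean $f_t=a\langle w_j,u_t\rangle$. At an *idle* time, $X_{t-1}=0$ and $f_t=0$. We always take $u_t=s_tv_t$, where $s_t$ is a fresh fair sign and $v_t$ does not depend on $s_t$.

Because of these signs, $Y$ alone is a sequence of independent fair signs. Thus $m_t^{\rm r}=0$ and $V_n^{\rm r}=1$. Hoeffding's lemma gives (1) in both models.

To verify the norm bound, factor the Gaussian kernel over its arguments.

- The constant $1$ on $y\in\{\pm1\}$ has an interpolant of squared norm $2/(1+e^{-2})\le2$.
- The Gram matrix of $2,4,\dots,2\nu$ has eigenvalues at least $1-2\sum_{i\ge1}e^{-2i^2}\ge\frac12$. Each coordinate of $(w_j)_j$ therefore has an interpolant of squared norm at most $2\nu$.
- The two coordinate functions of $u\,e^{-\|u\|^2/2}$ are orthonormal and vanish at $u=0$.

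Taking products gives $h$ with $h(Z_t^{\rm f})=f_t$ and $\|h\|^2\le8e\,a^2\nu\le\Lambda^2$.

Write $\Theta=n^{-1}\sum_tf_t^2$.

**Lemma 1.** *Reduction to two priors.* Consider two priors on such systems within $\mathcal P$, with data laws $\mathbb P_\pm$. Suppose that $\mathbb E_\pm\Theta\le2\mu$, that $n\mu$ exceeds a sufficiently large absolute constant, and that for some $H>0$
$$\mathbb E_+\min\{\Theta,H\mu\}-\mathbb E_-\Theta-H\mu\,{\rm TV}(\mathbb P_+,\mathbb P_-)\ge\mu/10 .$$
Then $\mathcal R\ge\mu/25$.

*Proof.* We have $1-V_n^{\rm f}=\Theta+\frac2n\sum_t\varepsilon_tf_t$. Since $|f_t|\le\sqrt2a$, also $|1-V_n^{\rm f}|\le\frac12$ and $\Theta\le2a^2$. Use $|\log x+1-x|\le(1-x)^2$ for $|1-x|\le\frac12$. Under either prior,
$$\mathbb E|\delta_n-\Theta|\le2\sqrt{\mathbb E\Theta/n}+(4a^2+8/n)\,\mathbb E\Theta\le\mu/100 .$$
Clip any estimator to $[0,H\mu]$. Its two means differ by at most $H\mu\,{\rm TV}(\mathbb P_+,\mathbb P_-)$. Each is within the estimator's maximal risk plus $\mu/100$ of the corresponding $\mathbb E_\pm\min\{\Theta,H\mu\}$. Twice the maximal risk is therefore at least $\mu/10-\mu/50$. ∎

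An *episode* is a run of $T$ active times with one label, whose parameter we call $w$. Within the episode put
$$\Pi_t(w)=\prod_{s\le t}\big(1+aY_s\langle w,u_s\rangle\big),\qquad\Pi_0=1.$$
By a fixed rule, choose the unit vector $v_t$ orthogonal to $\sum_{w'\in\{\pm1\}^2}w'\,\Pi_{t-1}(w')$. Thus $X$ responds to earlier values of $Y$ by pointing in a direction along which the posterior mean of $w$ vanishes. The rule does not involve the true $w$. Let $\mathbb Q_w$ be the law of the episode.

**Lemma 2.** *One episode is invisible.* Let $w$ be uniform on $\{\pm1\}^2$. The mixture of the laws $\mathbb Q_w$ is exactly $\mathbb Q_0$. If $a^2T\le10^{-3}$, then $\mathbb E\langle w,u_t\rangle^2\ge3/4$ at every step.

*Proof.* The likelihood ratio of $\mathbb Q_w$ to $\mathbb Q_0$ is $\Pi_T(w)$. Orthogonality gives $\sum_w\Pi_t(w)=\sum_w\Pi_{t-1}(w)$, so the average ratio is one.

Next, $\chi^2(\mathbb Q_w\|\mathbb Q_0)\le(1+2a^2)^T-1\le1/16$. The variable $\langle w,u_t\rangle^2$ lies in $[0,2]$, so its means under $\mathbb Q_w$ and $\mathbb Q_0$ differ by at most $1/4$. Under $\mathbb Q_0$ its average over $w$ equals one. ∎

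### B. Independent observations

This is Ingster's argument [17]. Take $\nu=\lceil(n\Lambda^2)^{2/3}\rceil$. Make every time active, with independent uniform labels and $v_t=(1,0)$. The system is stationary and $\beta(1)=0$.

Under the prior $+$, the $w_j$ are independent and uniform on $\{\pm1\}^2$. Under the prior $-$, they are zero. With independent fair signs $\eta_j$,
$$1+\chi^2(\mathbb P_+\|\mathbb P_-)=\mathbb E\Big(1+\frac{a^2}\nu\sum_{j\le\nu}\eta_j\Big)^n\le e^{n^2a^4/(2\nu)}\le1+10^{-6}.$$
Lemma 1 with $\mu=a^2$ and $H=1$ gives $\mathcal R\ge c(\Lambda/n)^{2/3}$.

It remains to treat the case $b_*\rho^2\ge(\Lambda/n)^{2/3}$. From now on let $T=\lfloor b_*\rfloor$, so that $T\rho\le1$. The values of $\mu$ below satisfy $n\mu\ge cn^{1/3}/\log n$, as Lemma 1 requires. They also have $\nu\ge T\Lambda^2$, as Lemma 2 requires.

### C. Finite memory

Suppose $\kappa=\infty$ or $\tau\rho\ge1$, so that $T\le\tau$. Starting at time $1$, run $\nu=\lceil n/T\rceil$ consecutive episodes with distinct labels. All other times are idle. Then $\beta(T)=0$.

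Use the same two priors as before. Lemma 2 gives $\mathbb P_+=\mathbb P_-$ and $\mathbb E_+\Theta\ge3a^2/4$. Lemma 1 with $\mu=a^2$ and $H=2$ gives $\mathcal R\ge cT\rho^2\ge cb_*\rho^2/2$. This completes part (c).

### D. Stationary systems with rare episodes

Put $p=T^2\rho^2/2$. Mark each integer time independently with probability $p/T$. At each mark start an independent episode, and stop it after $T$ steps or at the next mark. Its label is $j$ with probability $\lambda^{(j)}/\sum_i\lambda^{(i)}$, for weights specified below. The remaining times are idle. The system is strictly stationary, and each time is active with probability between $p/2$ and $p$.

**Mixing.** Each pair depends only on the randomness attached to the last $T$ times. Hence $\beta(\ell)=0$ for $\ell\ge T$. Now resample all the randomness attached to times up to $t$. The later pairs can change only if one of the two versions has a mark in $(t-T,t]$. So $\beta(\ell)\le2p$ for all $\ell\ge1$.

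For finite $\kappa$, the definition of $b_*$ gives $2p\le(b_*\rho)^2\le(\tau/b_*)^\kappa$, which is at most $(\tau/\ell)^\kappa$ for $\ell<T$. For $\kappa=\infty$ we have $T\le\tau$. The system therefore belongs to $\mathcal P$.

**Priors.** Labels can now recur, and repeated visits could reveal the signal. We conceal them by moment matching, following Wu and Yang [18]. Let $q=\lceil2\log n\rceil$. Appendix B constructs nonzero numbers $c_0=1,c_1,\dots,c_q$ and intensities $\lambda_0=1/(800q)<\lambda_1<\dots<\lambda_q=q/8$ such that
$$\sum_{i=0}^qc_i\lambda_i^s=0\quad(1\le s\le q),\qquad\sum_{i=1}^q|c_i|e^{\lambda_i}\le0.04.\tag{5}$$
Set
$$J_0=T\Lambda^2=2np/T\ge1,\qquad J_1=\lceil4000J_0\rceil,\qquad\nu=1600J_1q.$$
Independently give each label a type $i$, with probability proportional to $|c_i|e^{\lambda_i}/\lambda_i$, and give it the weight $\lambda_i$.

Under the prior $+$, labels with $c_i>0$ are *on* and the rest are *off*. Under the prior $-$, the roles are exchanged. A label that is on receives an independent uniform $w_j\in\{\pm1\}^2$. A label that is off receives $w_j=0$.

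**Separation.** Let $\mu=pa^2$. The total weight is at least $\nu\lambda_0=2J_1$. By (5), the expected total weight of labels of nonzero type is at most $0.04\,\nu\lambda_0$. An episode thus has a label of type $0$ with probability at least $0.96$. Lemma 2 gives
$$\mathbb E_+\Theta\ge\tfrac12\cdot0.96\cdot\tfrac34\,\mu=0.36\mu,\qquad\mathbb E_-\Theta\le0.08\mu.$$
Also $\mathbb E_\pm\Theta\le2\mu$.

Let $N$ count the marks in $\{1-T,\dots,n\}$. Only their episodes can affect the data. The variable $N$ is binomial with mean at most $J_0$, and $\Theta\le4\mu N/J_0$. Hence $\mathbb E\Theta^2\le32\mu^2$ and
$$\mathbb E_+(\Theta-100\mu)_+\le\frac{\mathbb E_+\Theta^2}{400\mu}\le0.08\mu.$$

**Indistinguishability.** Consider a Poisson number of complete episodes, with mean equal to the total weight. Each label is then visited a Poisson number of times with mean equal to its weight. Under either prior, the records of different labels are independent.

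The probability that a label has type $i$ and $s$ visits is proportional to $|c_i|\lambda_i^{s-1}/s!$. There are three cases.

- If $s\le1$, the record has the same law whether the label is on or off, by Lemma 2.
- If $2\le s\le q+1$, then by (5) the label is on with conditional probability $1/2$ under both priors.
- The event $s>q+1$ has probability at most $(e/8)^q\le e^{-q}$, by the Poisson Chernoff bound.

The law of $s$ is the same under both priors. The two Poisson samples are therefore within TV distance $\nu e^{-q}$. Since $\nu\le Cn\log n$, this is at most $1/4000$ for large $n$.

By Chebyshev's inequality, the Poisson sample has fewer than $J_1$ episodes with probability at most $2/J_1\le2/4000$. By Markov's inequality, $N>J_1$ with probability at most $1/4000$. Outside these events, the observed data can be built from the first $J_1$ episodes, the marks and the idle responses. The last two have the same law under both priors. Thus ${\rm TV}(\mathbb P_+,\mathbb P_-)\le10^{-3}$.

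Lemma 1 now applies with $H=100$, because $0.36-0.08-0.08-0.1=0.1$. We conclude that
$$\mathcal R\ge\frac{pa^2}{25}\ge\frac{c\,T\rho^2}{\log n}.$$
Together with Section III B, this proves part (b). ∎

## IV. Conclusions

We determined the minimax accuracy of the kernel GC index over norm balls, as a function of the sample size, the norm, the mixing time and the mixing exponent. A triangular quadratic form improves on the Rademacher and excess-risk bounds by a power of $n$ whenever $\tau\Lambda/\sqrt n$ is polynomially small. Once $\tau\Lambda\ge\sqrt n$, feedback can hide a causal link of size $\Lambda/\sqrt n$ from every method.

The lower bounds are worst-case statements over designs with a growing domain, so rapid eigenvalue decay may permit faster rates. The optimal block length uses $\Lambda$, $\tau$ and $\kappa$. Adaptation to these quantities, the exact logarithmic factor and the range $\kappa<1$ remain open.

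## Appendix A: Predicting past innovations from the future

Let $G=\sum_t\varepsilon_t\phi_t$ be a sum over a deterministic set of at most $\ell$ times, and let $S=\sum_t\phi_t\otimes\phi_t$ over the same set. By (1),
$$\mathbb E\exp\big(\langle v,G\rangle-\tfrac12\langle v,Sv\rangle\big)\le1\qquad(v\in\mathcal H).$$
In finite dimension, integrate over $v\sim N(0,I/\ell)$, as in the method of mixtures [19]. This gives
$$\mathbb E\Big[\det(I+S/\ell)^{-1/2}\exp\big(\tfrac12\langle G,(\ell I+S)^{-1}G\rangle\big)\Big]\le1 .$$
Since $\operatorname{tr}S\le\ell$, it follows that $\mathbb Ee^{\|G\|^2/(4\ell)}\le\sqrt e$. Finite-dimensional projections and monotone convergence extend this to $\mathcal H$. Jensen's inequality, conditional on an event $B$, then gives
$$\mathbb E\|G\|^2\mathbf 1_B\le4\ell\,\psi(\mathbb P(B)).\tag{6}$$

Let $s$ be the first time in $I_{j+1}$. Every $t\in I_1\cup\dots\cup I_j$ satisfies $s-t>b$. Split $g_1+\dots+g_j$ into sums $G$ over the ranges $\ell<s-t\le2\ell$, where $\ell=2^ib<n$. Each $G$ is a function of $(U_t)_{t\le s-\ell-1}$.

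Berbee's lemma [20] provides, on an extended probability space, a variable $G^*$ that has the law of $G$, is independent of $\mathcal G_{j+1}$, and satisfies $\mathbb P(G\ne G^*)\le\beta(\ell)$. As $\mathbb EG^*=0$, applying (6) to $G$ and $G^*$ gives
$$\mathbb E\big\|\mathbb E[G\mid\mathcal G_{j+1}]\big\|^2\le\mathbb E\|G-G^*\|^2\le16\,\ell\,\psi(\beta(\ell)).$$
The triangle inequality in $L^2$ yields $(\mathbb E\|R_j\|^2)^{1/2}\le4\sqrt b\,\Gamma(b)$.

## Appendix B: The matching weights

Let $x_0=1/100$, let $x_i=i^2$ for $1\le i\le q$, and put $\lambda_i=x_i/(8q)$. Let $\mathcal L_1,\dots,\mathcal L_q$ be the Lagrange polynomials for the nodes $x_1,\dots,x_q$. Set $c_0=1$ and $c_i=-x_0\mathcal L_i(x_0)/x_i$. Interpolation of $x^{s-1}$ is exact for $1\le s\le q$, which gives the identities in (5).

Because $0<x_0<x_1$,
$$|\mathcal L_i(x_0)|\le|\mathcal L_i(0)|=\frac{2(q!)^2}{(q-i)!\,(q+i)!}=2\prod_{l=1}^i\Big(1-\frac i{q+l}\Big)\le2e^{-i^2/(2q)} .$$
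Hence $\sum_{i\ge1}|c_i|e^{\lambda_i}\le2x_0\sum_{i\ge1}i^{-2}\le0.04$.
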